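# Exact Filling of Vortex Cores and Occupation of All Natural Orbitals in the Decay of Bent Dark Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact many-body evolution of a bent dark soliton in a two-dimensional harmonically trapped Bose gas with Gaussian interactions is studied. Four-orbital simulations of this system found that the vortices produced by its decay have filled cores. Here we prove that filling always occurs. For every particle number $N\ge4$, every nonzero coupling and every nonzero bending, the one-body density is strictly positive at all points and all positive times. Moreover, the one-body density matrix, which initially has rank one, has trivial kernel at every later instant, and infinitely many natural orbitals contribute to the density at each point. The one-body coherence between any two distinct points is strictly below unity. We identify exactly the antidark mode that fills a vortex of the leading orbital, and show that the filling sets in as $t^4$ with an explicit coefficient. The results involve no orbital truncation and no expansion in the coupling or in $1/N$.

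## I. Introduction

Dark solitons and vortices are the basic defects of repulsive Bose-Einstein condensates. In more than one dimension the former decay into the latter through the snaking instability [1]. In the mean-field (MF) description the gas has a single wavefunction, so a nonzero phase winding forces the density to vanish at the vortex core.

Many-body (MB) effects change this picture. Quantum depletion fills the notch of a dark soliton [2]. For stationary vortices, a nonzero core density has been obtained from trial states [3], from Bogoliubov theory [4,5] and from few-body calculations [6]. The dynamical problem was addressed by Katsimiga, Mistakidis, Koutentakis, Kevrekidis and Schmelcher [7], who propagated a bent dark soliton (BDS) of 100 bosons with the Multi-Configuration Time-Dependent Hartree method for bosons (MCTDHB), using four orbitals. They found that the vortices of the leading natural orbital are filled by an antidark structure in the second one. They also saw this pattern repeat in the next orbitals, and the one-body coherence localize around the cores.

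These findings rest on a truncation and cover a finite time window. Rigorous large-$N$ expansions [8] do not settle the matter either, since they do not decide whether the density vanishes at a given $N$. The related question of whether natural occupations can vanish is an old one. Infinitely many are nonzero in Coulomb eigenstates [9]. That *none* vanishes is a stronger property, which has been shown for special two-particle wavefunctions [10]. To our knowledge, neither this property nor the everywhere positivity of the density has been proved for the time evolution of an interacting condensate.

In the present work we prove both, for the Hamiltonian and the initial state of Ref. [7]. The argument examines the rare events in which one atom leaves the soliton at very high speed. Such an atom imprints a known phase on the others, in the manner of the high-velocity method of Enss and Weder [11], and it returns after each half period of the trap, as singularities do for perturbed oscillators [12]. The new ingredients are to extract these atoms from the complex poles of the soliton profile and to remove them one at a time. Because the soliton is bent, their paths cross, and three of them suffice to probe the whole plane.

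The paper is organized as follows. Section II introduces the model. Section III states the theorem and derives its consequences for the density, the orbitals and the coherence. Section IV contains our conclusions. Appendix A proves the theorem, and Appendix B verifies its hypothesis on the initial state.

## II. Setup and solitonic ansatz

With $\hbar=m=1$ and $\mathbf r=(x,y)$, the Hamiltonian is

$$
H_N=\sum_{j=1}^N h_j+\sum_{i<j}w(\mathbf r_i-\mathbf r_j),\qquad
h=-\tfrac12\nabla^2+\tfrac12\omega^2\mathbf r^2,\qquad
w(\mathbf r)=\frac{g}{2\pi\sigma^2}e^{-\mathbf r^2/2\sigma^2},
\tag{1}
$$

where $\omega,\sigma>0$ and $g$ is real. The initial state is $\Psi(0)=\phi^{\otimes N}$, with the normalized BDS orbital

$$
\phi(\mathbf r)=\phi_0(\mathbf r)\tanh\big[d\,(x-X(y))\big],\qquad X(y)=-X_0\cos(2\pi y/\ell).
\tag{2}
$$

We write $\Gamma=\{x=X(y)\}$ for its nodal curve. The poles of the soliton profile nearest to the real plane lie at $\operatorname{Im}x=\pm b_*$, where $b_*=\pi/2d$. The background must be analytic slightly beyond them:

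**(A)** $\phi_0(\mathbf r)=u(|\mathbf r|)$, where $u$ is even and positive on $\mathbb R$. For some $b>b_*$, it extends holomorphically to $|\operatorname{Im}z|<b$ and decays there faster than any power.

Appendix B proves (A) for the Hartree ground state of Eq. (1), for all $g>0$ and all $d$. It also proves (A) for the Gross-Pitaevskii ground state with healing length $\xi$, whenever $d\ge1/\xi$ and $\omega\xi^2\le1/6$. The latter case contains the state of Ref. [7], for which $d=1/\xi$, $\xi=1.26$ and $\omega=0.1$.

The exact state $\Psi(t)=e^{-itH_N}\Psi(0)$ is a Schwartz function. Let $\Psi_{\mathbf r}=\Psi(\mathbf r,\cdot\,;t)$ be the unnormalized state of the remaining atoms when one atom is found at $\mathbf r$. The one-body density matrix is

$$
\rho^{(1)}(\mathbf r,\mathbf r')=N\langle\Psi_{\mathbf r'},\Psi_{\mathbf r}\rangle
=N\sum_i n_i\,\phi_i(\mathbf r)\phi_i^*(\mathbf r'),
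\tag{3}
$$

with natural orbitals $\phi_i$ and occupations $n_1\ge n_2\ge\dots$. Its diagonal is the density $\rho(\mathbf r)$.

## III. Bent dark soliton dynamics

### A. Mean-field versus many-body density

**Theorem.** *Let $N\ge4$, $g\ne0$ and $X_0\ne0$, and assume (A). Let $t>0$, $f\in L^2(\mathbb R^2)$ and $A_1,\dots,A_p\in\mathbb C$, and let $\mathbf R_1,\dots,\mathbf R_p$ be distinct points. If*

$$
\int f(\mathbf r)\,\Psi_{\mathbf r}\,d\mathbf r+\sum_{i=1}^pA_i\Psi_{\mathbf R_i}=0,
\tag{4}
$$

*then $f=0$ and all $A_i=0$.*

Taking $f=0$ and $p=1$ gives

$$
\rho(\mathbf r;t)>0\qquad\text{for all }\mathbf r\in\mathbb R^2\text{ and all }t>0.
\tag{5}
$$

Thus no vortex core is empty, even for an instant, wherever and whenever it forms. In particular, the velocity field of the gas is smooth everywhere.

The size of the filling can be computed at early times.

**Proposition.** *Let $\mathbf r_0$ be a simple zero of the restriction of $\nabla^2\phi$ to $\Gamma$. For small $t>0$ the MF solution has a singly charged vortex near $\mathbf r_0$. In a small fixed neighborhood of $\mathbf r_0$, the MB density obeys*

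$$
\min_{\mathbf r}\rho(\mathbf r;t)=\frac{N(N-1)}4\,
\operatorname{Var}\big[\nabla\phi(\mathbf r_0)\cdot\nabla w(\mathbf r_0-\mathbf r')\big]\,t^4+O(t^5),
\tag{6}
$$

*where the variance is taken over $\mathbf r'$ with weight $|\phi(\mathbf r')|^2$.*

*Proof.* By hypothesis, the real functions $(\phi,h\phi)$ are local coordinates vanishing at $\mathbf r_0$. The MF solution is $\phi-it(h+V_{\rm MF})\phi+O(t^2)$, with a real potential $V_{\rm MF}$. The implicit function theorem, applied to its real part and to $1/t$ times its imaginary part, gives a nondegenerate zero.

For the MB state, put $\Xi=\phi^{\otimes(N-1)}$ and $\mathcal U=\sum_{j\ge2}w(\mathbf r-\mathbf r_j)$. Taylor expansion gives, in $L^2$ of the last $N-1$ coordinates,

$$
e^{itH_{N-1}}\Psi_{\mathbf r}
=\Big[\phi-it\,h\phi-\tfrac{t^2}2h^2\phi+\tfrac{t^2}2\nabla\phi\cdot\nabla\mathcal U\Big](\mathbf r)\,\Xi
+O\big(t|\phi(\mathbf r)|+t^2|h\phi(\mathbf r)|+t^3\big).
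$$

This is $O(t^2)$ only where $\phi=O(t^2)$ and $h\phi=O(t)$. There $\mathbf r-\mathbf r_0=O(t)$ and the error is $O(t^3)$. The component along $\Xi$ can be cancelled to this accuracy by choosing the two coordinates. The orthogonal component has squared norm $(N-1)\operatorname{Var}[\cdots]\,t^4/4+O(t^5)$. ∎

The initial filling is therefore set by the fluctuations of the force that the other atoms exert across the notch.

### B. Orbital analysis

Taking $p=0$ in the Theorem shows that $\rho^{(1)}$ has trivial kernel. Hence, at every $t>0$,

$$
n_i(t)>0\ \text{ for all }i,\qquad\text{and the occupied orbitals form a basis of }L^2(\mathbb R^2).
\tag{7}
$$

A local statement holds as well. Let $\Theta_i=\int\phi_i^*(\mathbf r)\Psi_{\mathbf r}\,d\mathbf r$. These vectors are orthogonal, $\|\Theta_i\|^2=n_i$, and $\Psi_{\mathbf r}=\sum_i\phi_i(\mathbf r)\Theta_i$ for every $\mathbf r$. If only finitely many orbitals were nonzero at a point $\mathbf R$, this expansion would be a relation of the form (4), with $A_1=1$ and $f=-\sum_i\phi_i(\mathbf R)\phi_i^*$. Consequently,

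$$
\text{at every point and every }t>0,\ \text{infinitely many }\phi_i\text{ are nonzero.}
\tag{8}
$$

Every vortex of every natural orbital is thus filled by higher orbitals. The hierarchy seen among the first few orbitals in Ref. [7] never terminates, and no state with finitely many orbitals equals $\Psi(t)$ at any $t>0$.

### C. Correlation analysis

By Eq. (5), the coherence $g^{(1)}(\mathbf r,\mathbf r')=\rho^{(1)}(\mathbf r,\mathbf r')/\sqrt{\rho(\mathbf r)\rho(\mathbf r')}$ is defined everywhere. Its modulus is one only if $\Psi_{\mathbf r}$ and $\Psi_{\mathbf r'}$ are proportional. The case $p=2$ of the Theorem gives

$$
|g^{(1)}(\mathbf r,\mathbf r';t)|<1\qquad\text{for all }\mathbf r\ne\mathbf r'\text{ and all }t>0.
\tag{9}
$$

Now let $\mathbf r_0$ be a vortex of $\phi_1$, and define

$$
\mathcal A(\mathbf r)=\rho^{(1)}(\mathbf r,\mathbf r_0)/\sqrt{\rho(\mathbf r_0)}.
$$

Since $\phi_1(\mathbf r_0)=0$, we have $\mathcal A\perp\phi_1$ and $\Psi_{\mathbf r_0}\perp\Theta_1$. Bessel's inequality for the last two vectors yields

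$$
|g^{(1)}(\mathbf r,\mathbf r_0)|^2=\frac{|\mathcal A(\mathbf r)|^2}{\rho(\mathbf r)}
\le1-\frac{Nn_1|\phi_1(\mathbf r)|^2}{\rho(\mathbf r)}.
\tag{10}
$$

The single mode $\mathcal A$ carries the entire core density, $|\mathcal A(\mathbf r_0)|^2=\rho(\mathbf r_0)>0$. By Eq. (9), its share of the local density has a strict global maximum at the core. It is the exact counterpart of the antidark structure of Ref. [7], although by Eq. (8) it is composed of infinitely many natural orbitals. Equation (10) also explains the localization of the coherence, which must be small wherever the leading orbital dominates the density.

## IV. Conclusions

We have shown that the filling of the vortices nucleated by a BDS is an exact property of the MB Schrödinger evolution. It holds at all positive times, for any $N\ge4$ and any nonzero coupling. It is accompanied by the immediate occupation of a complete set of orbitals and by the loss of perfect coherence between every pair of points.

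The Theorem gives no numerical lower bound on the core density. Our quantitative result (6) concerns early times only, and we do not prove that the second orbital supplies most of the filling. Estimates at later times would be a natural next step. It would also be interesting to treat $N=2,3$, contact interactions, and the straight stripe, whose normals do not cross.

## Appendix A: Proof of the Theorem

### 1. Kicked dynamics

Fix $t>0$. We work in the interaction picture, with

$$
U_s=e^{-ish},\qquad \mathbf r(s)=U_{-s}\mathbf rU_s=\mathbf r\cos\omega s+\mathbf p\,\frac{\sin\omega s}{\omega}.
$$

Let $s_l=l\pi/\omega$, $l=0,\dots,L$, be the multiples of $\pi/\omega$ in $[0,t]$. Set $I_0=(0,\infty)$, $I_l=\mathbb R$ if $0<s_l<t$, and $I_L=(-\infty,0)$ if $s_L=t$.

A *ray* is a pair $\gamma=(y,\varsigma)$ with $y\in\mathbb R$ and $\varsigma=\pm1$. With $\theta=\arctan X'(y)$, define

$$
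\mathbf c_\gamma=(X(y)-i\varsigma b_*,\,y),\qquad
\mathbf n_\gamma=\varsigma(\cos\theta,-\sin\theta),\qquad
\mathbf m_\gamma=(\sin\theta,\cos\theta),
$$

$$
W_{\gamma,l}(\mathbf r)=\int_{I_l}w(\mathbf r-\mathbf c_\gamma-\tau\mathbf n_\gamma)\,d\tau .
\tag{A1}
$$

All dot products are bilinear. Each $W_{\gamma,l}$ is entire, and it is bounded with all its derivatives when $\operatorname{Im}\mathbf r$ is bounded.

A *kick* is a finite combination $\Lambda=\sum_a z_aW_{\gamma_a}$ of the tuples $W_\gamma=(W_{\gamma,l})_{l=0}^L$, with $z_a\in\mathbb C$. We write $\bar\Lambda=\sum_l\Lambda_l$ and $\bar W_\gamma=\sum_l W_{\gamma,l}$; the bar denotes this sum only.

Let $\Phi_n[\Lambda]$ be the $n$-particle state obtained from $\phi^{\otimes n}$ by evolving over $[0,t]$ with $\sum_{i<j}w(\mathbf r_i(s)-\mathbf r_j(s))$ and multiplying by $\exp\sum_j\Lambda_l(\mathbf r_j)$ at each time $s_l$. It is a Schwartz function, entire in the $z_a$, and

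$$
\Psi(t)=U_t^{\otimes N}\Phi_N[0],\qquad \Phi_1[\Lambda]=e^{\bar\Lambda}\phi .
\tag{A2}
$$

Since $|\operatorname{Im}\sqrt{\mathbf r\cdot\mathbf r}|\le|\operatorname{Im}\mathbf r|$, condition (A) extends $\phi_0$ holomorphically to $|\operatorname{Im}\mathbf r|<b$. The function $a(y)=\phi_0(\mathbf c_\gamma)/d$ is therefore analytic in $y$. It has only isolated zeros, because $\mathbf c_\gamma\cdot\mathbf c_\gamma$ is not constant.

### 2. Removing one particle

**Lemma 1.** *Fix $n\ge2$, $\varsigma$, and a real $\chi\in C_c^\infty(\mathbb R)$. There are functionals $T_\delta$ acting on particle $n$, independent of $\Lambda$, and constants $C_0,C_1\ne0$ such that, as $\delta\downarrow0$,*

$$
T_\delta\Phi_n[\Lambda]=\alpha_\delta[\Lambda]\,\Phi_{n-1}[\Lambda]
-i\delta\,C_1\!\int\!dy\,\chi\,a\cos\theta\;e^{\bar\Lambda(\mathbf c_\gamma)}\,\partial_{W_\gamma}\Phi_{n-1}[\Lambda]+o(\delta),
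\tag{A3}
$$

*where $\alpha_\delta[\Lambda]\to C_0\int\chi\,a\,e^{\bar\Lambda(\mathbf c_\gamma)}dy$. Here $\partial_W$ is the derivative with respect to $\Lambda$ in the direction $W$. The limits hold in the Schwartz topology and may be differentiated in the $z_a$.*

*Proof.* We take $\varsigma=+1$. For $\varsigma=-1$, conjugate the functions $f_\delta,g_\delta$ below and reverse the sign of $\beta$.

*Step 1: complex translation.* Choose a smooth nonzero $\psi\ge0$ supported in $[1,2]$. Put $\beta=b_*-\delta$ and

$$
q(\zeta)=\frac1{2\pi}\int\psi(\lambda)e^{i\lambda\zeta}d\lambda,\qquad
f_\delta=\delta^{-1/2}\chi(y)\,q\Big(\frac{x-X(y)}\delta\Big),\qquad
g_\delta=\delta^{1/2}\phi(x-i\beta,y).
$$

The momentum $p_x$ of $f_\delta$ lies in $[1/\delta,2/\delta]$, so $T_\delta=\delta^{1/2}\langle e^{\beta p_x}f_\delta,\,\cdot\,\rangle_n$ is well defined. Translate particle $n$ by a real amount along $x$, and continue analytically to $-i\beta$. This gives

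$$
T_\delta\Phi_n[\Lambda]=\big\langle f_\delta,\ \Omega\,(\phi^{\otimes(n-1)}\otimes g_\delta)\big\rangle_n .
\tag{A4}
$$

Here $\Omega$ is the kicked propagator in which the kicks on particle $n$ are evaluated at $\mathbf r_n-i\beta\hat{\mathbf x}$, and its interaction with the others is

$$
V(s)=\sum_{j<n}w\big(\mathbf r_j(s)-\mathbf r_n(s)+i\beta\cos(\omega s)\,\hat{\mathbf x}\big).
$$

The continuation is justified by the Dyson series, whose operators are bounded and holomorphic in the translation.

Use the unitary change of variables $x=X(y)+\delta\zeta$. Then $f_\delta$ becomes $\chi(y)q(\zeta)$. Also,

$$
\tanh\big[d(\delta\zeta-i\beta)\big]=\coth\big[d\delta(\zeta+i)\big]=\frac1{d\delta(\zeta+i)}+O(1),
$$

uniformly in $\zeta$. Hence $g_\delta$ converges in $L^2(dy\,d\zeta)$ to

$$
\frac{a(y)}{\zeta+i}=-i\,a(y)\int_0^\infty e^{-\lambda}e^{i\lambda\zeta}d\lambda .
\tag{A5}
$$

Define the nonzero constants $C_k=-i\int\psi(\lambda)e^{-\lambda}\lambda^{-k}d\lambda$.

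*Step 2: each interaction costs a factor $\delta$.* For the first $n-1$ particles use the spaces $\mathcal H^m$ with norms $\|(\sum_j h_j)^{m/2}\cdot\|$, whose intersection is the Schwartz space. For particle $n$ use $\mathcal X^{\mu,\nu}$, with norm $\|\langle\mathbf r\rangle^\nu\langle p_x\rangle^\mu\cdot\|$, where $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$.

For a Schwartz function $v$, the operator $v_s=v(\mathbf r_j(s)-\mathbf r_n(s))$ is the Fourier integral

$$
v_s=\int\hat v(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r_j(s)}e^{-i\mathbf k\cdot\mathbf r_n(s)}d\mathbf k .
\tag{A6}
$$

Each exponential shifts position and momentum by $O(|\mathbf k|)$, so its norm on these spaces grows at most polynomially in $\mathbf k$. Thus $V(s)$, the kicks and all propagators are bounded on every $\mathcal H^m\otimes\mathcal X^{\mu,\nu}$, uniformly in $\delta$.

Next, we have the identity

$$
\frac{\sin\omega s}{\omega}\,p_{x,n}\,v_s=x_j(s)\,v_s-(xv)_s-\cos(\omega s)\,x_n\,v_s .
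$$

Applying it three times shows that

$$
V(s):\ \mathcal H^{m+3}\otimes\mathcal X^{\mu,\nu}\to\mathcal H^{m}\otimes\mathcal X^{\mu+3,\nu-3}
\quad\text{has norm at most }C|\sin\omega s|^{-3}.
$$

On the other hand, $\|f_\delta\|_{\mathcal X^{-\mu,\nu}}\le C\delta^\mu$ for integers $\mu,\nu\ge0$. Indeed, $f_\delta$ equals $(\delta p_x)^\mu$ applied to a function of the same form, with $\psi$ replaced by $\lambda^{-\mu}\psi$.

Expand $\Omega$ in Eq. (A4) in powers of $V$ by Duhamel's formula. Consider a term, or a remainder, with $V$ at the times $t_1,\dots,t_J$. Use the smoothing bound at those $t_i$ for which $|\sin\omega t_i|>\delta$, and plain boundedness at the others. Its integrand is then bounded in every $\mathcal H^m$ by

$$
C\prod_{i=1}^J\big(1+|\sin\omega t_i|/\delta\big)^{-3}.
\tag{A7}
$$

The term is therefore $O(\delta^J)$.

*Step 3: the first two orders.* The term without $V$ is $\alpha_\delta\Phi_{n-1}[\Lambda]$, where

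$$
\alpha_\delta=\langle f_\delta,\,e^{\bar\Lambda(\mathbf r-i\beta\hat{\mathbf x})}g_\delta\rangle .
$$

Its limit follows from Eq. (A5).

In the term with one $V$, put $s=s_l+\delta\tau$ near each $s_l$. The rescaled domain of $\tau$ tends to $I_l$, and (A7) permits dominated convergence. In the variables $(y,\zeta)$, with $\lambda=-i\partial_\zeta$, the phase-space translation $e^{i\mathbf k\cdot\mathbf r_n(s)}$ converges strongly to

$$
\exp\Big\{i(-1)^l\,\mathbf k\cdot\big[(X(y),y)+\tau\lambda\,\mathbf n_\gamma/\cos\theta\big]\Big\}.
$$

For the other particles, $e^{i\mathbf k\cdot\mathbf r_j(s)}\to e^{i(-1)^l\mathbf k\cdot\mathbf r_j}$ strongly on $\mathcal H^m$. By Eq. (A6) and the evenness of $w$,

$$
V(s_l+\delta\tau)\ \longrightarrow\ \sum_{j<n}w\big(\mathbf r_j-\mathbf c_\gamma-\tau\lambda\,\mathbf n_\gamma/\cos\theta\big).
\tag{A8}
$$

The kicks on particle $n$ converge to the factors $e^{\Lambda_l(\mathbf c_\gamma)}$.

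The limit (A8) commutes with the kick at $s_l$. Integrating it over $I_l$ gives $\lambda^{-1}\cos\theta\sum_jW_{\gamma,l}(\mathbf r_j)$. Inserting this operator at $s_l$ and summing over $l$ produces exactly $\partial_{W_\gamma}\Phi_{n-1}$. The remainder is $O(\delta^2)$, which proves Eq. (A3).

All bounds are locally uniform in the $z_a$, so Vitali's theorem allows differentiation. ∎

### 3. Descent to one particle

Assume Eq. (4). Let $F=f+\sum_iA_i\delta_{\mathbf R_i}$ and $G=F\circ U_t$, both tempered distributions. Let $Q_n[\Lambda]$ be the result of applying $G$ to the first coordinate of $\Phi_n[\Lambda]$.

Say that $Q_n$ *vanishes to order $k$* if, for every finite set of rays, all its $z$-derivatives of order at most $k$ vanish at $z=0$. By Eq. (A2), $Q_N$ vanishes to order $0$.

Suppose that $Q_n$ vanishes to order $k$, with $n\ge2$, and apply $G$ to Eq. (A3). The left side vanishes to order $k$. Choose $\chi$ with $\int\chi a\ne0$ and let $\delta\to0$. The limit of $\alpha_\delta$ is nonzero at $z=0$, so $Q_{n-1}$ vanishes to order $k$.

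It follows that the first term on the right vanishes to order $k$ for every $\delta$ and every $\chi$. Dividing by $\delta$ and letting $\delta\to0$, we find that the integral vanishes to order $k$ as well. Its integrand is continuous in $y$, $\chi$ is arbitrary, and $a$ has isolated zeros. Hence $\partial_{W_\gamma}Q_{n-1}$ vanishes to order $k$ for every ray $\gamma$. That is, $Q_{n-1}$ vanishes to order $k+1$.

By induction, $Q_1[\Lambda]=G(e^{\bar\Lambda}\phi)$ vanishes to order $N-1\ge3$. Therefore

$$
G\big(\phi\,\bar W_{\gamma_1}\bar W_{\gamma_2}\bar W_{\gamma_3}\big)=0\qquad\text{for all rays }\gamma_1,\gamma_2,\gamma_3 .
\tag{A9}
$$

We also record that $Q_2[0]=0$.

### 4. Three rays suffice

**Lemma 2.** *Equation (A9) implies $\phi\,G=0$.*

*Proof.* Put $r_\perp=\mathbf m_\gamma\cdot(\mathbf r-\mathbf c_\gamma)$ and $r_\parallel=\mathbf n_\gamma\cdot(\mathbf r-\mathbf c_\gamma)$. Then

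$$
\bar W_\gamma=\frac g{2\pi\sigma^2}\,e^{-r_\perp^2/2\sigma^2}E(r_\parallel),\qquad
E(r_\parallel)=\sum_l\int_{I_l}e^{-(r_\parallel-\tau)^2/2\sigma^2}d\tau .
$$

On horizontal strips, $E$ and its derivatives are bounded, and $E$ tends to a positive constant as $\operatorname{Re}r_\parallel\to+\infty$. A shift $y\to y+j\ell$, with $j\in\mathbb Z$, leaves $\theta$ unchanged and acts as

$$
r_\perp\to r_\perp-j\ell\cos\theta,\qquad r_\parallel\to r_\parallel+\varsigma j\ell\sin\theta .
\tag{A10}
$$

Since $X_0\ne0$, there is a smooth branch $y(\theta)$ on an interval of angles in $(0,\pi/2)$. Choose three distinct interior angles $\theta_i$, and put $\mathbf e(\theta)=\cos\theta\,(\sin\theta,\cos\theta)$. The vectors $\mathbf e(\theta_i)$ are pairwise independent, so $\sum_iK_i\mathbf e(\theta_i)=0$ for some nonzero reals $K_i$. The derivatives $\mathbf e'(\theta)=(\cos2\theta,-\sin2\theta)$ at $\theta_1$ and $\theta_2$ are also independent.

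Fix $\mathbf B\in\mathbb R^2$. For large $M$, take

$$
j_i=\lfloor MK_i\rfloor,\qquad \varsigma_i=\operatorname{sgn}K_i,\qquad
\theta_i^M=\theta_i+\epsilon_i/M,\qquad y_i=y(\theta_i^M)+j_i\ell,
$$

with $\epsilon_3=0$. Then

$$
\sum_ij_i\,\mathbf e(\theta_i^M)=\sum_ij_i\,\mathbf e(\theta_i)+K_1\epsilon_1\mathbf e'(\theta_1)+K_2\epsilon_2\mathbf e'(\theta_2)+O(1/M).
$$

The first sum on the right is bounded. We can therefore choose bounded $\epsilon_1,\epsilon_2$, depending on $M$, such that the left side tends to $\sigma^2\mathbf B/\ell$.

By Eq. (A10), $\operatorname{Re}r_\parallel\to+\infty$ locally uniformly for all three rays. After division by a nonzero constant, the product $\bar W_{\gamma_1}\bar W_{\gamma_2}\bar W_{\gamma_3}$ thus converges in the Schwartz topology to

$$
\exp\big[-\mathcal Q(\mathbf r)+(\mathbf B+\mathbf B_0)\cdot\mathbf r\big],\qquad
\mathcal Q(\mathbf r)=\frac1{2\sigma^2}\sum_i(x\sin\theta_i+y\cos\theta_i)^2 .
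$$

Here $\mathcal Q$ is positive definite, and $\mathbf B_0\in\mathbb C^2$ does not depend on $\mathbf B$.

The Laplace transform of $e^{-\mathcal Q}\phi\,G$ is entire and vanishes on $\mathbf B_0+\mathbb R^2$. It therefore vanishes identically, and so $\phi\,G=0$. ∎

If $\sin\omega t\ne0$, the Mehler kernel of $U_t$ is bounded, so $G$ is a locally square-integrable function. As $\phi\ne0$ almost everywhere, $G=0$, and hence $F=0$. This proves the Theorem for such times.

### 5. Multiples of the half period

If $t=s_L$, then $U_t$ is, up to a sign, a reflection or the identity. Now $\phi\,G=0$ forces $f=0$ and, after relabeling, $G=\sum_iA_i\delta_{\mathbf R_i}$ with all $\mathbf R_i\in\Gamma$. Suppose this sum is nonempty and all $A_i\ne0$.

We use $Q_2[0]=0$ and expand Eq. (A4), with $n=2$, $\Lambda=0$ and $\varsigma=+1$, to order $\delta^2$. After applying $G$:

- The term without $V$ vanishes, since $\phi(\mathbf R_i)=0$.
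- The term with two factors $V$ is $o(\delta^2)$ by (A7) and (A8). Indeed, the limiting operators act on particle 1 by multiplication, and $\phi(\mathbf R_i)=0$.
- The remainder is $O(\delta^3)$.

For the term with one $V$, write $\phi=(\mathbf r-\mathbf R_i)\cdot\boldsymbol\varphi_i$, with $\boldsymbol\varphi_i$ Schwartz and $\boldsymbol\varphi_i(\mathbf R_i)=\nabla\phi(\mathbf R_i)$. Evaluation at $\mathbf R_i$ annihilates $\mathbf r_1-\mathbf R_i$, so only the commutator

$$
[v_s,\mathbf r_1]=-i\,\frac{\sin\omega s}{\omega}\,(\nabla v)_s
$$

contributes. Step 3 applies with $\nabla w$ in place of $w$, and the extra factor $\delta\tau$ is integrable against (A7). The intervals $I_l$ add up to $L$ copies of $\mathbb R$. The term equals

$$
-\delta^2LC_2\int dy\,\chi\,a\cos^2\!\theta\,\sum_iA_i\,\nabla\phi(\mathbf R_i)\cdot
\int_{\mathbb R}\tau\,\nabla w(\mathbf R_i-\mathbf c_\gamma-\tau\mathbf n_\gamma)\,d\tau+o(\delta^2).
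$$

The coefficient of $\delta^2$ must vanish for every $\chi$. Evaluating the Gaussian integral gives, for all $y$,

$$
\sum_iA_i\Big[e^{-r_\perp^2/2\sigma^2}\,\nabla\phi\cdot\big(\mathbf n_\gamma-r_\perp r_\parallel\,\mathbf m_\gamma/\sigma^2\big)\Big]_{\mathbf r=\mathbf R_i}=0 .
$$

On $\Gamma$ we have $\partial_x\phi=d\,\phi_0\ne0$. We can therefore choose $y$ with $\theta\neq0$ such that the numbers $\mathbf m_\gamma\cdot\mathbf R_i$ are distinct and all $\mathbf m_\gamma\cdot\nabla\phi(\mathbf R_i)$ are nonzero.

Apply the shift (A10) and let $j\to+\infty$. The term with the largest $\mathbf m_\gamma\cdot\mathbf R_i$ dominates the others exponentially, and its prefactor is a nonzero polynomial in $j$. This contradiction completes the proof of the Theorem. ∎

## Appendix B: Analyticity of the initial state

We use the standard facts that the repulsive ground states below are positive, radial and real analytic, and decay exponentially together with their gradients. The Gross-Pitaevskii ground state is also radially decreasing.

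### 1. Hartree background

The potential $(N-1)\,w*|\phi_0|^2$ is an even entire function of the radius, bounded on horizontal strips. The regular solution $u$ of the resulting linear radial equation is therefore even and entire. Gronwall's inequality along vertical lines gives, for $r\ge1$ and bounded $s$,

$$
|u(r+is)|\le Ce^{Cr}\big(|u(r)|+|u'(r)|\big).
$$

The harmonic trap makes $u$ and $u'$ decay like a Gaussian on the real axis. Hence (A) holds for every $b$.

### 2. Gross-Pitaevskii background

Absorb the coupling into $u$ and measure lengths in units of $\xi$, so that $u(0)=1$. With $\epsilon=\omega\xi^2\le1/6$, the equation is

$$
u''+\frac{u'}r=2Pu,\qquad P=u^2+\tfrac12k^2,\qquad k^2=\epsilon^2r^2-2\mu .
\tag{B1}
$$

We must continue $u$ beyond $|\operatorname{Im}z|=\pi/2$. Put $v=-u'\ge0$, and let $R$ be the radius at which $k=0$.

*(i) First bounds.* Equation (B1) gives

$$
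re^{-\epsilon r^2/2}(\epsilon ru-v)=2\int_0^r(u^2+\epsilon-\mu)\,u\,e^{-\epsilon s^2/2}s\,ds .
$$

The integral vanishes at $r=\infty$, and $u^2+\epsilon-\mu$ is decreasing. Hence $v\le\epsilon ru$, $u\ge e^{-\epsilon r^2/2}$ and $\mu\le1+\epsilon\le7/6$. Also $P(0)\le0$, so $\mu\ge1$.

*(ii) Bound on $v$.* At the maximum of $v$, Eq. (B1) gives $2P=-v/(ru)\in[-\epsilon,0]$, so $\epsilon r\le\sqrt{2\mu}$. Differentiating Eq. (B1) there gives $(4u^2-\epsilon)v\le2\epsilon^2ru$. Use this bound if $4u^2>3\epsilon$, and $v\le\epsilon ru$ otherwise. In both cases,

$$
v^2\le\tfrac32\mu\epsilon\le\tfrac7{24}.
$$

*(iii) Lower bound on $P$.* Fix $\mathbf r_0$. By (i), the ratio $e^{-\epsilon|\mathbf r-\mathbf r_0|^2}/u$ has a maximum, say at $\mathbf r_1$. At this point $u(\mathbf r_0)\ge u(\mathbf r_1)$ and $4\epsilon^2|\mathbf r_1-\mathbf r_0|^2-4\epsilon\le2P(\mathbf r_1)$. Since $4|\mathbf r_1-\mathbf r_0|^2-r_1^2\ge-\frac43r_0^2$, it follows that

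$$
P\ge-2\epsilon-\epsilon^2r^2/6 .
$$

Average this with $P\ge\epsilon^2r^2/2-\mu$, using weights $3/4$ and $1/4$. The result is $P\ge-\frac32\epsilon-\frac14\mu\ge-\frac{13}{24}$.

*(iv) Decay.* The function $v^2-u^4-k^2u^2$ has derivative $-2v^2/r-2\epsilon^2ru^2$ and vanishes at infinity. Thus $v\ge u\sqrt{u^2+k^2}$ for $r\ge R$.

The function $S=v+P$ obeys $S'\le-2uS+\epsilon^2r$ with $S(0)\le0$. As $r/u$ is increasing, $2uS\le\epsilon^2r$. At $r=R$ this yields $4u^3\le\epsilon\sqrt{2\mu}<0.255$, so $u(R)<0.4$. With $K=\sqrt{k^2+7/3}\ge\epsilon r$, we obtain

$$
u(r)\le0.4\,e^{-\int_R^rk\,dr'}\le0.4\,e^{-2k^3/K}\qquad(r\ge R).
\tag{B2}
$$

For $r\le R$, the bounds $P\le u^2$ and $2uP<0.255$ give $P<1/2$. For $0\le k^2\le3/4$ we have $P\le0.16+0.375$. Hence $|P|\le13/24$ whenever $k^2\le3/4$.

*(v) Continuation for $k^2\le3/4$.* Along $z=r+is$, $s\ge0$, let $M=(|u'|^2+|P|^2)^{1/2}$. By (ii)–(iv), $M(0)\le0.765$ and $\epsilon^2r\le0.293$. Equation (B1) and $P'=2uu'+\epsilon^2z$ give

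$$
\tfrac12\partial_sM^2=-4\operatorname{Im}u\,\operatorname{Re}(P^*u')-\frac s{|z|^2}|u'|^2+\operatorname{Re}(i\epsilon^2zP^*)
\le2|\operatorname{Im}u|\,M^2+\epsilon^2|z|M .
$$

Let $B=\int_0^sM$, so that $|\operatorname{Im}u|\le B$. Integration yields

$$
\partial_sB\le B^2+0.765+0.293\,s+s^2/72 .
$$

For $\tilde B=\kappa\tan\kappa s-0.12\,s$ we have

$$
\partial_s\tilde B-\tilde B^2\ge\kappa^2-0.12+(0.24\kappa^2-0.0144)s^2 .
$$

At $\kappa=1$ this exceeds $0.765+0.293s+s^2/72$ by at least $0.115-0.293s+0.211s^2$, a quadratic with negative discriminant. So $\tilde B$ is a strict supersolution also for some fixed $\kappa<1$. Consequently $u$ and $u'$ remain finite for $s<\pi/2\kappa$.

*(vi) Continuation for $k^2\ge3/4$.* Keep $k$ and $K$ at their values at the real point $r$. For $0\le s\le1.6$,

$$
|\epsilon^2z^2-2\mu|^2\le k^4+0.29K^2\le K^4 .
$$

Integrate $(zu')'=2zPu$ vertically, noting that $|z|$ increases with $s$. This gives

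$$
|u'(z)|\le Ku(r)+\int_0^s\big(K^2|u|+2|u|^3\big)\,ds' .
$$

Let $Y(s)=K/\sinh K(s_0-s)$, with $s_0$ fixed by $Y(0)=u(r)$. It satisfies $Y''=K^2Y+2Y^3$ and $Y'(0)\ge Ku(r)$, so $|u(r+is)|\le Y(s)$. By Eq. (B2),

$$
Ks_0\ge\ln(5K)+2k^3/K>1.6K .
$$

The last inequality holds at $k^2=3/4$, where the difference of its two sides exceeds $0.1$, and that difference increases with $k$. For large $r$ we have $Y\le Ce^{1.6K}u(r)$ on $0\le s\le1.6$, which decays like a Gaussian.

By evenness and complex conjugation, (v) and (vi) prove (A) for any $b$ with $\pi/2<b<\min(1.6,\pi/2\kappa)$, in units of $\xi$. ∎
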